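# Isometries between boundaries of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:\partial K\to\partial L$ be a surjective isometry between the boundaries of bounded convex bodies in real Banach spaces $X$ and $Y$. We prove that $f$ extends to an affine isometry of $X$ onto $Y$ whenever $X$ is finite-dimensional or, more generally, has an equivalent 2-uniformly smooth norm. In an arbitrary Banach space the same holds for every centrally symmetric $K$, and for a dense open set of bodies $K$. Nothing is assumed about $L$ or $Y$. This answers in finite dimensions a question of Cabello Sánchez, and contains the recent solution of Tingley's problem as a special case.

## 1. Introduction

All spaces are nonzero real Banach spaces. A *convex body* is a closed bounded convex set with nonempty interior. Its boundary carries the distance given by the norm.

Mankiewicz [8], extending the Mazur–Ulam theorem, proved that every surjective isometry between convex bodies is affine. Tingley [12] asked whether every surjective isometry between unit spheres extends linearly. For arbitrary target spaces this was proved, among other cases, for finite-dimensional polyhedral spaces [7], unital C\*-algebras [9] and two-dimensional spaces [1]. Cueto-Avellaneda and Peralta [5] treated commutative von Neumann algebras with arbitrary complex targets. In September 2026, OpenAI [10] solved Tingley's problem in full.

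Cabello Sánchez [3, §1], [4] proposed the following as the ultimate form of these results:

> Does every surjective isometry between the boundaries of two convex bodies extend to an affine isometry?

Here the body is unrelated to the norm. There is no distinguished centre and no candidate for the extension, whereas [10] works by estimating the error of the radial extension. Apart from spheres and the elementary Hilbert space case, the only previous result I know is [4], on piecewise $C^1$ convex curves in certain normed planes. Boundedness is needed: half-planes in any two normed planes have isometric boundaries.

Call a convex body $K\subset X$ **rigid** if, for every Banach space $Y$ and every convex body $L\subset Y$, every surjective isometry $\partial K\to\partial L$ extends to an affine isometry of $X$ onto $Y$. The extension is unique, since $K=\operatorname{conv}\partial K$.

**Theorem A.** *Every convex body in a finite-dimensional normed space is rigid. More generally, every convex body in $X$ is rigid if $X$ has an equivalent norm $|\cdot|$ such that, for some constant $C$,*
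$$|x+h|^2+|x-h|^2\le 2|x|^2+C|h|^2\qquad(x,h\in X).$$

This covers every equivalent norm on $L_p$ for $2\le p<\infty$.

Say that $y\in\partial K$ is a *point of finite curvature* if some nonzero $\xi\in X^*$ satisfies
$$0\le \xi(x-y)\le\|x-y\|^2\qquad(x\in\partial K).$$

**Theorem B.** *Let $X$ be any Banach space.*

1. *Every centrally symmetric convex body in $X$ is rigid.*
2. *Every convex body in $X$ with a point of finite curvature is rigid.*
3. *The rigid bodies contain a dense open subset of the space of convex bodies in $X$, with the Hausdorff metric.*

Taking $K$ and $L$ to be unit balls in part 1 recovers the theorem of [10], which we do not assume. Part 1 also shows that any closed convex surface isometric to a unit sphere is itself a sphere of radius one.

Both theorems rest on a criterion valid for all bodies.

**Theorem C.** *Let $f:\partial K\to\partial L$ be a surjective isometry. Suppose that some $a\in\operatorname{int}K$ and $b\in L$ satisfy $\|f(x)-b\|=\|x-a\|$ for all $x\in\partial K$. Then $f$ extends to an affine isometry of $X$ onto $Y$.*

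I do not settle the question for every nonsymmetric body in every infinite-dimensional space. Theorem C reduces that case to finding one such pair $(a,b)$.

**Method and credit.** From [10] we use the alignment of extremal chords by ultrapowers and Darbo's theorem (Lemma 2 adapts it), and the weighting of two defect inequalities that cancels the target norm. The main new tool is Proposition 3, a maximum principle in two independent variables that extends $f$ along suitable segments. Variational principles then produce enough such segments.

## 2. The defect and aligned chords

Fix a surjective isometry $f:\partial K\to\partial L$. For $a\in X$ and $b\in Y$ put
$$D(x)=D_{a,b}(x)=\|f(x)-b\|-\|x-a\|,\qquad \rho(a,b)=\sup_{x\in\partial K}|D(x)|.$$
The function $\rho$ is 1-Lipschitz in each variable. Let
$$Z=\{a\in K:\ \rho(a,b)=0\text{ for some }b\in L\}\supset\partial K .$$

**Lemma 1.** *(a) On $K\times L$ we have $\rho=\sup D=-\inf D$, and $\rho$ is convex in each variable.*

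*(b) For $a_0\in Z$ there is a unique $F(a_0)\in L$ with $\rho(a_0,F(a_0))=0$, and*
$$\rho(a,F(a_0))=\|a-a_0\|,\qquad \rho(a_0,b)=\|b-F(a_0)\|\qquad(a\in K,\ b\in L).$$
*The map $F:Z\to L$ is an isometry extending $f$, and $Z$ is closed.*

*Proof.* (a) Given $x\in\partial K$, choose $z\in\partial K$ with $b\in[f(x),f(z)]$. Then
$$D(x)+D(z)=\|x-z\|-\|x-a\|-\|z-a\|\le0 .$$
So $\sup D\le-\inf D$. Chords through $a$ give the reverse inequality. Finally, $\sup D$ is convex in $b$, and $\sup(-D)$ is convex in $a$.

(b) Extending $[a,a_0]$ to a chord shows that $\sup_{x\in\partial K}\big|\|x-a_0\|-\|x-a\|\big|=\|a-a_0\|$. The same holds in $L$. This gives the formulas, uniqueness and the isometry property. Completeness of $Y$ makes $Z$ closed. ∎

**Ultrapowers.** Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The classes of sequences in $K$ form a convex body $K_{\mathcal U}$ in $X_{\mathcal U}$. Since the gauge of $K$ about an interior point is Lipschitz, $\partial K_{\mathcal U}$ consists of the classes of sequences in $\partial K$. So $f$ induces a surjective isometry $f_{\mathcal U}:\partial K_{\mathcal U}\to\partial L_{\mathcal U}$.

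For $(a,b)\in X\times Y$, the value $\rho(a,b)$ is unchanged in the ultrapower, and $\inf D_{a,b}$ is attained there. If $a\in\operatorname{int}K$, every chord of $K_{\mathcal U}$ through $a$ is represented by a sequence of chords of $K$ through $a$.

**Lemma 2.** *Let $a\in\operatorname{int}K$, $b\in L$ and $M=\rho(a,b)>0$, and suppose that $\inf D$ is attained. Then there are $x,z\in\partial K$, unit vectors $v,w$ and numbers $p,r>0$ with*
$$x=a+pv,\quad z=a-rv,\quad f(x)=b+Pw,\quad f(z)=b-Rw,$$
*where $P=p+M$ and $R=r-M\ge0$.*

*Proof.* If $b\in\partial L$, take $z=f^{-1}(b)$ and let $x$ be the other end of the chord from $z$ through $a$. Then $r=M$ by Lemma 1(b), $R=0$ and $P=p+r$.

Now let $b\in\operatorname{int}L$. For $v\in S_X$, let $x(v)$ be the point of $\partial K$ on $a+\mathbb R_+v$, and let $w(v)$ be the unit direction of $f(x(v))-b$. For $u\in S_Y$, define $z(u)\in\partial K$ by $f(z(u))\in b-\mathbb R_+u$, and let $\hat v(u)$ be the unit direction of $a-z(u)$. These maps are continuous.

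Call $v$ *extremal* if $D(x(v))=M$, and call $u$ *extremal* if $D(z(u))=-M$. For unit vectors, write $v\sim v'$ if $\|v+v'\|=2$. Equivalently, $\|sv+s'v'\|=s+s'$ for some, or all, $s,s'>0$. We have:

(i) If $u$ is extremal and $v\sim\hat v(u)$, then $v$ is extremal and $w(v)\sim u$.

(ii) If $v$ is extremal and $u\sim w(v)$, then $u$ is extremal and $v\sim\hat v(u)$.

Indeed, in (i), with $x=x(v)$ and $z=z(u)$,
$$\|x-a\|+\|z-a\|=\|f(x)-f(z)\|\le\|f(x)-b\|+\|f(z)-b\|.$$
Thus $D(x)\ge M$, and equality holds throughout. The proof of (ii) is symmetric.

Choose an extremal $u_0$ and a maximal convex subset $C$ of $S_X$ containing $\hat v(u_0)$. The set $C$ is closed, and its members are extremal by (i). We claim that $T=\hat v\circ w$ maps $C$ into $C$.

Let $v_1,v_2\in C$ have midpoint $\bar v$. If $u\sim w(\bar v)$, then by (ii) $u$ is extremal and $\hat v(u)\sim\bar v$. By convexity of the norm $\hat v(u)\sim v_i$, and by (i) $u\sim w(v_i)$, for $i=1,2$. Apply this first to $u=w(\bar v)$ and then to $u=w(v_1)$. We get $w(v_1)\sim w(v_2)$, so $Tv_1\sim v_2$ by (ii). Since $v_2$ is arbitrary, maximality gives $Tv_1\in C$.

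For $v\in C$, put $p=\|x(v)-a\|$ and $r=\|z(w(v))-a\|$. The corresponding distances in $Y$ are $p+M$ and $r-M$. Suppose that the values of $p$, and those of $r$, at $v_1$ and $v_2$ differ by at most $\zeta$. Following the four rescalings that define $T$ gives
$$\|Tv_1-Tv_2\|\le\frac{\operatorname{diam}K}{\operatorname{diam}K+M}\|v_1-v_2\|+\frac{4\zeta}{M}.$$
For each $\zeta>0$, the set $C$ splits into finitely many pieces on which this holds. So $T$ contracts the Kuratowski measure of noncompactness by a fixed factor less than one. By Darbo's theorem [6], a continuous self-map of a nonempty closed bounded convex set with this property has a fixed point $v$. Take $w=w(v)$, $x=x(v)$ and $z=z(w)$. ∎

## 3. Extension along a segment

Let $[x,z]$ be a chord of $K$ through an interior point $a$. Its *arms* are $p=\|x-a\|$ and $r=\|z-a\|$. For a function $\varphi$ write
$$\langle\varphi\rangle=\frac{r\varphi(x)+p\varphi(z)}{p+r}.$$
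Thus $\langle\varphi\rangle=\varphi(a)$ when $\varphi$ is affine. Fix $\varepsilon=1/2000$.

**Proposition 3.** *Let $a_0\ne a_1$ belong to $Z$, with $(a_0,a_1)\subset\operatorname{int}K$. For $a\in(a_0,a_1)$ put $\alpha=\|a-a_0\|$ and $\beta=\|a-a_1\|$. Call a chord through $a$* short *if $pr<9\min(\alpha,\beta)^2$. Suppose that for every such $a$ and every short chord through it there is $o\in[a_0,a_1]$ with*
$$\big\langle\|\cdot-o\|^2\big\rangle-\|a-o\|^2\ge(1-\varepsilon)\alpha\beta.\tag{H}$$
*Then $[a_0,a_1]\subset Z$, and $F$ is affine on $[a_0,a_1]$.*

In a Hilbert space the left side of (H) equals $pr$.

*Proof.* Scale so that $\|a_1-a_0\|=1$. Put $b_i=F(a_i)$, $e=a_1-a_0$, $e'=b_1-b_0$, and
$$\varrho(s,s')=\rho(a_0+se,\ b_0+s'e').$$

**Step 1: a touching barrier.** By Lemma 1, $\varrho=|s-s'|$ on the boundary of the unit square. Inside the square, convexity in $s'$ gives $\varrho\le s(1-s')+s'(1-s)$, that is,
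$$\varrho^2-(s-s')^2\le4s(1-s)s'(1-s').$$
Let
$$\kappa=\sup_{0<s,s'<1}\frac{\varrho(s,s')^2-(s-s')^2}{(s'(1-s'))^{1-\varepsilon}}.$$
If $\kappa\le0$, then $\varrho(s,s)=0$ on $[0,1]$ and we are done. Suppose $\kappa>0$. By the preceding bound, the supremum is attained at an interior point $(\alpha,\alpha')$.

Put $\gamma=(1-\varepsilon)/2$. Let $A(s')=\sqrt\kappa\,(s'(1-s'))^\gamma$ on $[0,1]$, and $A(s')=0$ elsewhere. Both $A$ and $A^2$ are concave on $[0,1]$. Using the Euclidean norm on $\mathbb R^2$, define
$$\Phi(s,s')=(s-s',A(s')),\qquad \Psi=|\Phi|.$$
Then $\varrho\le\Psi$ on the square, with equality at $(\alpha,\alpha')$. Since $\varrho$ is 1-Lipschitz in each variable, $\varrho\le\Psi$ whenever at least one of $s,s'$ lies in $[0,1]$.

Write $A,\dot A,\ddot A$ for the value and derivatives of $A$ at $\alpha'$, and set
$$\beta=1-\alpha,\quad\beta'=1-\alpha',\quad t=\alpha-\alpha',\quad M=\sqrt{t^2+A^2},\quad c=t/M\in(-1,1).$$
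The convex function $\varrho(\cdot,\alpha')$ touches $\Psi(\cdot,\alpha')$ from below at $\alpha$, so it has derivative $c$ there. Its values at $0$ and $1$ are $\alpha-cM$ and $\beta+cM$. Comparing them with the tangent line gives
$$|t|\le M\le\min(\alpha,\beta).\tag{1}$$
In particular $\beta'\le2\beta$, $\alpha'\le 2\alpha$ and $\alpha'\beta'\le2\alpha\beta$.

Apply Lemma 2 in the ultrapower to $a=a_0+\alpha e$ and $b=b_0+\alpha'e'$. Put $d=p+r=P+R$, so that $Pr-pR=Md$. Let
$$g(\sigma)=\|v+\sigma e\|,\qquad h(\sigma')=\|w+\sigma'e'\|.$$
Testing $\varrho\le\Psi$ at $x$ and at $z$ gives
$$Ph(\sigma')-pg(\sigma)\le|\Phi_1|,\qquad \Phi_1=\Phi(\alpha-p\sigma,\ \alpha'-P\sigma'),\tag{2}$$
$$rg(\sigma)-Rh(\sigma')\le|\Phi_2|,\qquad \Phi_2=\Phi(\alpha+r\sigma,\ \alpha'+R\sigma').\tag{3}$$
Each holds when at least one argument of the corresponding $\Phi$ lies in $[0,1]$. Both are equalities at $\sigma=\sigma'=0$. Eliminating $h$ gives
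$$Md\,g(\sigma)\le R|\Phi_1|+P|\Phi_2|.\tag{4}$$
The first coordinate of $R\Phi_1+P\Phi_2$ is $Md(c+\sigma)$.

**Step 2: a second-order inequality.** We show that
$$\big(\sqrt{pr}+\sqrt{PR}\big)^2\le4(1+5\varepsilon)\,\alpha\beta\,\alpha'\beta'.\tag{5}$$

Put $G(\sigma)=(g(\sigma)+g(-\sigma)-2)/\sigma^2$, and define $H$ likewise from $h$. These functions are even and nonnegative. They are bounded near zero, by (3) with $\sigma'=0$ and (2) with $\sigma=0$.

Let $Q$ be the Hessian form of $\Psi$ at $(\alpha,\alpha')$, and fix $u\ne0$. Add the two instances of (2) at $\pm\delta(u/\sqrt p,1/\sqrt P)$. Do the same for (3) at $\pm\delta(u/\sqrt r,1/\sqrt R)$. As $\delta\to0$,
$$H(\delta/\sqrt P)-u^2G(u\delta/\sqrt p)\le Q(u\sqrt p,\sqrt P)+o(1),$$
$$u^2G(u\delta/\sqrt r)-H(\delta/\sqrt R)\le Q(u\sqrt r,\sqrt R)+o(1).$$
If $R=0$, take $\sigma'=0$ in (3); the second $H$ term is then absent.

Average over $\delta\in[\delta_0^2,\delta_0]$ with respect to $d\delta/\delta$. Dilating the argument of a bounded function changes this average by $O(1/|\log\delta_0|)$. Adding the two inequalities and letting $\delta_0\to0$ therefore gives
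$$Q(u\sqrt p,\sqrt P)+Q(u\sqrt r,\sqrt R)\ge0.$$
So this quadratic polynomial in $u$ has nonpositive discriminant:
$$\big(\sqrt{pP}+\sqrt{rR}\big)^2\Psi_{12}^2\le d^2\,\Psi_{11}\Psi_{22}.$$

Let $S=\sqrt{Pr}+\sqrt{pR}$. Then
$$d^2-\big(\sqrt{pP}+\sqrt{rR}\big)^2=\big(\sqrt{Pr}-\sqrt{pR}\big)^2=\frac{M^2d^2}{S^2}.$$
Direct differentiation gives
$$\Psi_{11}=\frac{A^2}{M^3},\qquad\Psi_{12}=-\frac{A(A+t\dot A)}{M^3},\qquad\Psi_{22}=\frac{(A+t\dot A)^2}{M^3}+\frac{A\ddot A}{M}.$$
Substituting, we obtain $-A\ddot A\,S^2\le(A+t\dot A)^2$.

With $\Sigma=\alpha\beta'+\alpha'\beta$, we have
$$-\frac{\ddot A}{A}=\frac{\gamma(1-\gamma-2\varepsilon\alpha'\beta')}{(\alpha'\beta')^2}\ge\frac{\gamma^2}{(\alpha'\beta')^2},\qquad 1+\frac{t\dot A}{A}=\frac{\gamma\Sigma+\varepsilon\alpha'\beta'}{\alpha'\beta'}.$$
Hence $S\le\Sigma+3\varepsilon\alpha'\beta'$. Now
$$\Sigma^2=t^2+4\alpha\beta\alpha'\beta',\qquad S^2=\big(\sqrt{pr}+\sqrt{PR}\big)^2+M^2.$$
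By (1), $\Sigma=2\alpha\beta+t(\alpha-\beta)\le3\alpha\beta$ and $\alpha'\beta'\le2\alpha\beta$. Squaring the bound for $S$ yields (5).

In particular $pr\le8(1+5\varepsilon)(\alpha\beta)^2$, so the chord is short. Represent it by short chords of $K$ through $a$, and take the limit of their points $o$ in the compact segment $[a_0,a_1]$. Then (H) holds for our chord.

Everything so far is symmetric under reversing the segment. We may therefore assume that $o=a-\tau e$ with $0\le\tau\le\alpha$.

**Step 3: comparison with the Euclidean plane.** Put $\mathbf e=(1,0)$ and $\mathbf v=(c,\sqrt{1-c^2})$. We claim that
$$g(\sigma)\le|\mathbf v+\sigma\mathbf e|\qquad\text{if }\ \alpha-p\sigma,\ \alpha+r\sigma\in[0,1].\tag{6}$$

By continuity we may suppose that $s_1=\alpha-p\sigma$ and $s_2=\alpha+r\sigma$ lie in $(0,1)$. Let $\sigma'$ range over the open interval on which $s_1'=\alpha'-P\sigma'$ and $s_2'=\alpha'+R\sigma'$ lie in $(0,1)$. The function
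$$\frac{s_1-s_1'}{A(s_1')}-\frac{s_2-s_2'}{A(s_2')}$$
tends to $-\infty$ at the left end of this interval and to $+\infty$ at the right end. At a zero, $\Phi_1$ and $\Phi_2$ have the same direction, so the right side of (4) is $|R\Phi_1+P\Phi_2|$. By concavity, the second coordinate of this vector is at most $dA=Md\sqrt{1-c^2}$. This proves (6).

Next define
$$U_+=\Big(\beta+cr,\ r\sqrt{(1-c^2)R/d}\Big),\qquad U_-=\Big(\beta-cp,\ p\sqrt{(1-c^2)P/d}\Big).$$
Let $N_\pm=|U_\pm|$. The first coordinates can also be written as $u_+=\beta'+cR$ and $u_-=\beta'-cP$. We claim that
$$\|x-a_1\|\le N_-\quad\text{if }\beta d\le p\text{ or }\beta'd\le P,\tag{7}$$
$$\|z-a_1\|\le N_+\quad\text{if }\beta d\le r.\tag{8}$$

Concavity of $A^2$ on $[0,1]$, together with its vanishing outside $(0,1)$, gives
$$A(1-\lambda\beta')^2\le\lambda A^2\qquad(\lambda\ge1).\tag{9}$$
For (7), use (4) with $\sigma=-\beta/p$ and $\sigma'=-\beta'/P$. Then $\Phi_1=0$ and $\Phi_2=\Phi(1-\beta d/p,\,1-\beta'd/P)$. By (9),
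$$g(\sigma)^2\le(c+\sigma)^2+(1-c^2)P/d,$$
which is (7), since $\|x-a_1\|=pg(\sigma)$. If $R>0$, then (8) follows in the same way from $\sigma=\beta/r$ and $\sigma'=\beta'/R$. If $R=0$, then $\|z-a_1\|=\|b-b_1\|=\beta'=N_+$.

**Step 4: an upper bound for the left side of (H).** We prove
$$\|x-o\|^2\le|p\mathbf v+\tau\mathbf e|^2+2\tau\frac pr(N_+-u_+),\tag{10}$$
$$\|z-o\|^2\le|r\mathbf v-\tau\mathbf e|^2+2\tau\frac RP(N_--u_-).\tag{11}$$

If $\tau/p\le\beta/r$, then (10) follows from (6). Otherwise $\lambda=r\tau/p-\beta$ is positive, and $\beta d\le r$ because $\tau\le\alpha$. By (8) and the triangle inequality, $rg(\tau/p)\le N_++\lambda$. Also
$$(N_++\lambda)^2=|U_++\lambda\mathbf e|^2+2\lambda(N_+-u_+),\qquad |U_++\lambda\mathbf e|\le r|\mathbf v+(\tau/p)\mathbf e|.$$
Since $\lambda\le r\tau/p$, this gives (10).

If $\tau/r\le\beta/p$, then (11) follows from (6). Otherwise $\lambda=\tau-\beta r/p$ lies in $(0,\tau]$, and $\beta d\le p$. Use (3) with $\sigma=-\tau/r$ and $\sigma'=-\beta'/P$. Since $Ph(\sigma')=\|f(x)-b_1\|=\|x-a_1\|$, inequality (7) gives
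$$\|z-o\|\le\frac RPN_-+\big|\Phi(\alpha-\tau,\ 1-\beta'd/P)\big|.$$

Put $k=Md/(pP)=r/p-R/P$. The last vector has first coordinate $-(ku_-+\lambda)$. By (9), its second coordinate is at most that of $kU_-$. Thus $\|z-o\|\le|U_1|+|U_2|$, where
$$U_1=(R/P)U_-,\qquad U_2=kU_-+\lambda\mathbf e.$$
We have $|U_1+U_2|\le|r\mathbf v-\tau\mathbf e|$. Using $|U_2|\le kN_-+\lambda$,
$$(|U_1|+|U_2|)^2-|U_1+U_2|^2=2\big(|U_1||U_2|-U_1\cdot U_2\big)\le2\lambda\frac RP(N_--u_-).$$
This proves (11).

Now $(Pu_++Ru_-)/d=\beta'$, and by Cauchy–Schwarz
$$\Big(\frac{PN_++RN_-}{d}\Big)^2\le\frac{PN_+^2+RN_-^2}{d}=\beta'^2+PR\Big(c^2+(1-c^2)\frac{p^2+r^2}{d^2}\Big)\le\beta'^2+PR.$$
Average (10) and (11) with weights $r/d$ and $p/d$. The Euclidean terms average to $pr+\tau^2$. So (H) implies
$$(1-\varepsilon)\alpha\beta\le pr+2\tau\frac pP\Big(\sqrt{\beta'^2+PR}-\beta'\Big)=pr+\frac{2\tau pR}{\beta'+\sqrt{\beta'^2+PR}}.\tag{12}$$

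**Step 5: a bound when $R\le P$.** We show that
$$R\le P\quad\Longrightarrow\quad pM\le\alpha\beta/2.\tag{13}$$
This statement does not involve $o$ and is invariant under reversing the segment. For its proof we may therefore assume $\beta'\le1/2$. Then $\beta'd\le P$, so (7) applies.

By (2) with $\sigma=0$, the convex function $h$ has derivative $c'=c-A\dot A/M$ at zero. A norming functional of $w$ therefore takes the value $c'$ at $e'$. Hence
$$\|x-a_1\|=\|Pw-\beta'e'\|\ge|P-c'\beta'|=\big|p-c\beta+(1-c^2)Mj\big|,$$
where
$$j=1+\frac{\beta'\dot A}{A}=\varepsilon+\frac{\gamma}{\alpha'}\ge\frac1{2\alpha'}.$$
On the other hand,
$$N_-^2\le(\beta-cp)^2+(1-c^2)p^2=(p-c\beta)^2+(1-c^2)\beta^2.$$
By (7), $2jM(p-c\beta)\le\beta^2$. Therefore $pM\le\alpha'\beta^2+t\beta=\alpha\beta\beta'$, which proves (13).

**Step 6: the contradiction.** Return to the orientation used in (12), and put
$$\mu=\frac{pr}{\alpha\beta},\qquad\chi=\frac Rr\in[0,1),\qquad\nu=\frac{\mu\chi}{\beta'}.$$
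Since $PR\ge pR$, inequality (5) gives $\mu(1+\sqrt\chi)^2\le4(1+5\varepsilon)\alpha'\beta'$. Also $4\alpha'(\beta'+\chi)\le(1+\chi)^2\le(1+\sqrt\chi)^2$. Hence
$$\mu+\nu=\frac{\mu(\beta'+\chi)}{\beta'}\le1+5\varepsilon.$$

By (1), $PR/\beta'^2\ge\alpha\nu/2$. Since $\tau\le\alpha\le1$, inequality (12) gives
$$\mu+\theta\nu\ge1-\varepsilon,\qquad\text{where }\ \theta=\frac2{1+\sqrt{1+\nu/2}}.$$
Thus $(1-\theta)\nu\le6\varepsilon=0.003$. If $\nu\ge0.2$, then $1-\theta>0.02$, which is impossible.

So $\nu<0.2$ and $\mu>0.79$. It follows that $\chi=\nu\beta'/\mu<1/2$, and hence $R\le M\le P$. But
$$\frac{pM}{\alpha\beta}=\mu-\nu\beta'>0.59,$$
contradicting (13). ∎

## 4. One interior point suffices

We use two classical results, both in [11].

- *Bishop–Phelps theorem.* The support points of a closed convex subset of a Banach space are dense in its boundary.
- *Ekeland's principle.* If $q$ is continuous and bounded below on a nonempty closed subset of a Banach space, and $\zeta>0$, then some point $y$ of that set satisfies $q(y)\le\inf q+\zeta$ and $q\ge q(y)-\zeta\|\cdot-y\|$.

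*Proof of Theorem C.* The set $Z\cap\operatorname{int}K$ is nonempty and closed in $\operatorname{int}K$. We show that it is open.

Let $a_*$ belong to it, put $\delta=\operatorname{dist}(a_*,\partial K)$, and let $B$ be the closed ball of radius $\delta/5$ about $a_*$. For a segment in $B$ we have $\min(\alpha,\beta)\le\delta/5$, while all arms are at least $4\delta/5$. There are no short chords. By Proposition 3, the closed set $C=Z\cap B$ is convex and $F$ is affine on it.

Suppose $C\ne B$. Then $C$ has a boundary point in $\operatorname{int}B$. By the Bishop–Phelps theorem, there are $a_0\in C\cap\operatorname{int}B$ and a nonzero $\xi\in X^*$ with
$$\xi(a-a_0)\le0\qquad(a\in C).\tag{14}$$

Put $\delta_0=\operatorname{dist}(a_0,\partial K)$. The function
$$\lambda\longmapsto\inf_{x\in\partial K}\big(\|x-a_0\|^2-\lambda\xi(x-a_0)\big)$$
is continuous, equals $\delta_0^2$ at zero, and is negative for large $\lambda$. Multiplying $\xi$ by a positive constant, we may assume that
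$$q(x)=\|x-a_0\|^2-\xi(x-a_0)$$
has infimum $\delta_0^2/2$ on $\partial K$.

Choose $0<\zeta<\min\big(\delta_0^2/2,\ \delta_0^2/(8\operatorname{diam}K)\big)$. Ekeland's principle gives $a_1\in\partial K$ with $q(a_1)<\delta_0^2$ and
$$\|x-a_0\|^2\ge\xi(x-a_0)+q(a_1)-\zeta\|x-a_1\|\qquad(x\in\partial K).\tag{15}$$
Put $\ell=\|a_1-a_0\|\ge\delta_0$. Then $\xi(a_1-a_0)=\ell^2-q(a_1)>0$.

Consider a short chord through $a\in(a_0,a_1)$. It satisfies
$$\big\langle\|\cdot-a_1\|\big\rangle\le\beta+\frac{2pr}{p+r}\le\beta+\sqrt{pr}\le4\beta.$$
Averaging (15) gives
$$\big\langle\|\cdot-a_0\|^2\big\rangle-\alpha^2\ge\alpha\beta+\beta\Big(\frac{q(a_1)}{\ell}-4\zeta\Big)\ge\alpha\beta.$$
So (H) holds with $o=a_0$, and $[a_0,a_1]\subset Z$. An initial part of this segment lies in $C$, contradicting (14). Hence $C=B$.

By connectedness and closedness, $Z=K$. The isometry $F$ is locally affine on $\operatorname{int}K$, so it is the restriction of an affine isometric embedding $X\to Y$. The range of this embedding is an affine subspace containing $\partial L$, and is therefore $Y$. ∎

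## 5. Proofs of Theorems B and A

It suffices to show that $f_{\mathcal U}$ extends to an affine isometry. Indeed, such an extension maps $\partial K$ onto $\partial L$, and so maps their affine hulls $X$ and $Y$ onto each other. We may therefore pass to the ultrapower, where the infima used below are attained.

By Proposition 3 and Theorem C, it is enough to find one chord $[a_0,a_1]$ that meets the interior and satisfies (H).

**Proof of Theorem B(1).** Suppose $K=-K$, and let $y\in\partial K$ have minimal norm. Take $a_0=-y$, $a_1=y$ and $o=0$. Every chord through $a\in(-y,y)$ satisfies
$$\big\langle\|\cdot\|^2\big\rangle-\|a\|^2\ge\|y\|^2-\|a\|^2=\alpha\beta .\qquad∎$$

**Proof of Theorem B(2).** Let $a_0$ be a point of finite curvature. Scale its functional so that the supremum of $\xi(x-a_0)/\|x-a_0\|^2$ over $\partial K\setminus\{a_0\}$ is $1$. Put $\varepsilon'=\varepsilon/2$. Then
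$$q(x)=\|x-a_0\|^2-(1+\varepsilon')\xi(x-a_0)$$
has negative infimum on $\partial K$. Let $a_1$ be a minimizer, and put $\ell=\|a_1-a_0\|>0$. We have
$$(1-\varepsilon')\ell^2\le\xi(a_1-a_0)\le\ell^2,\qquad q(a_1)\ge-\varepsilon'\ell^2.$$

Points $a\in(a_0,a_1)$ near $a_0$ satisfy $\|a-a_0\|^2<\xi(a-a_0)$, so they are interior points. Hence the whole open segment is interior.

For any chord through $a\in(a_0,a_1)$, average the boundary inequalities $\|x-a_0\|^2\ge\xi(x-a_0)$ and $q(x)\ge q(a_1)$. They give, respectively,
$$\big\langle\|\cdot-a_0\|^2\big\rangle\ge\alpha\ell-\varepsilon'\alpha\ell,\qquad \big\langle\|\cdot-a_0\|^2\big\rangle\ge\alpha\ell+\frac{\beta\,q(a_1)}{\ell}\ge\alpha\ell-\varepsilon'\beta\ell .$$
Since $\alpha\ell-\alpha^2=\alpha\beta$ and $\ell\min(\alpha,\beta)\le2\alpha\beta$, (H) holds with $o=a_0$. ∎

**Proof of Theorem B(3).** For $o\in\operatorname{int}K$, let $W(o)$ and $\ell(o)$ be the infima of $\sqrt{pr}$ and of $p+r$ over all chords through $o$. Let $\mathcal G$ be the set of bodies for which
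$$W(o)<\frac{\varepsilon}{9}\,\ell(o)\quad\text{for some }o\in\operatorname{int}K.$$

*The set $\mathcal G$ is open.* Given $\zeta\in(0,1)$, every body $K'$ close enough to $K$ satisfies
$$(1-\zeta)(K-o)\subset K'-o\subset(1+\zeta)(K-o),$$
as one sees by comparing support functions. So all arms at $o$ change by factors between $1-\zeta$ and $1+\zeta$.

*The set $\mathcal G$ is dense.* Suppose $0\in\operatorname{int}K$, and take a nonzero $\xi\in X^*$. The bodies $K\cap\{\xi\le(1-\zeta)\sup_K\xi\}$ contain $(1-\zeta)K$, so they tend to $K$ as $\zeta\to0$. Each contains a half-ball, of some radius $r_0$, centred at a boundary point $y$.

Let $o$ be an interior point of this half-ball with $\|o-y\|<r_0/2$. Every chord through $o$ has an arm of length at least $r_0/2$. The chord through $y$ shows that $W(o)^2\le\|o-y\|\operatorname{diam}K$. Letting $o\to y$ shows that the truncated body belongs to $\mathcal G$.

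*Every $K\in\mathcal G$ is rigid.* Choose $o$ as in the definition, and a chord $[a_0,a_1]$ through $o$ that minimizes the product of its arms. Scale its length to $1$, and let its arms be $\alpha_0=\|o-a_0\|\le\beta_0=\|o-a_1\|$. Then $\alpha_0<2(\varepsilon/9)^2$.

Consider a short chord through $a\in(a_0,a_1)$. A homothety centred at $a_0$ or at $a_1$ maps $K$ into itself and $o$ to $a$. Thus
$$pr\ge\alpha_0\beta_0\min\Big(\frac{\alpha}{\alpha_0},\frac{\beta}{\beta_0}\Big)^2.$$
Since $\beta_0/\alpha_0>9$, shortness excludes $\alpha\le\alpha_0$. So
$$\beta\sqrt{\alpha_0}\le\sqrt{pr}<3\min(\alpha,\beta)\le6\alpha\beta .$$
It follows that $\alpha_0\le6\sqrt{\alpha_0}\,\alpha\le\varepsilon\alpha$.

Let $\xi$ be a supporting functional at $a_0$, normalized by $\xi(a_1-a_0)=1$. Then $\xi(y-o)\ge-\alpha_0$ for all $y\in K$. For $x\in\partial K$, let $o-\lambda(x-o)$ be the other end of the chord from $x$ through $o$. Then
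$$\lambda\|x-o\|^2\ge\alpha_0\beta_0\ge\beta_0\lambda\,\xi(x-o).$$
So $\|x-o\|^2\ge\beta_0\,\xi(x-o)$ on $\partial K$. Averaging, with $\tau=\alpha-\alpha_0$, we obtain
$$\big\langle\|\cdot-o\|^2\big\rangle-\tau^2\ge\beta_0\tau-\tau^2=\tau\beta\ge(1-\varepsilon)\alpha\beta .$$
This is (H). ∎

**Proof of Theorem A.** By Theorem B(2), it suffices to find a point of finite curvature. Suppose $0\in\operatorname{int}K$, and let $J$ be the gauge of $K$. The function $\varphi(u)=|u|^2-J(u)$ is continuous and bounded below, with negative infimum.

The Borwein–Preiss variational principle [2] gives a point $y$ with $\varphi(y)<0$ that minimizes
$$\varphi+\sum_n\mu_n|\cdot-u_n|^2,$$
for some summable $\mu_n\ge0$ and some bounded sequence $(u_n)$. In finite dimensions one can simply take $|\cdot|$ Euclidean and let $y$ minimize $\varphi$. In either case $y\ne0$.

Minimality and the hypothesis on $|\cdot|$ give a constant $C'>0$ with
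$$J(y+h)+J(y-h)-2J(y)\le C'\|h\|^2\qquad(h\in X).$$
By homogeneity, after changing $C'$, we may assume $J(y)=1$. Let $\psi$ be a subgradient of $J$ at $y$; it is nonzero because $\psi(y)=1$. Then
$$0\le J(y+h)-J(y)-\psi(h)\le C'\|h\|^2.$$
Taking $h=x-y$ with $x\in\partial K$ shows that $y$ is a point of finite curvature, with $\xi=-\psi/C'$. ∎

## References

1. T. Banakh, *Every 2-dimensional Banach space has the Mazur–Ulam property*, Linear Algebra Appl. 632 (2022), 268–280.
2. J. M. Borwein and D. Preiss, *A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions*, Trans. Amer. Math. Soc. 303 (1987), 517–527.
3. J. Cabello Sánchez, *A reflection on Tingley's problem and some applications*, J. Math. Anal. Appl. 476 (2019), 319–336.
4. J. Cabello Sánchez, *Linearity of isometries between convex Jordan curves*, arXiv:2102.11226.
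5. M. Cueto-Avellaneda and A. M. Peralta, *The Mazur–Ulam property for commutative von Neumann algebras*, arXiv:1803.00604.
6. G. Darbo, *Punti uniti in trasformazioni a codominio non compatto*, Rend. Sem. Mat. Univ. Padova 24 (1955), 84–92.
7. V. Kadets and M. Martín, *Extension of isometries between unit spheres of finite-dimensional polyhedral Banach spaces*, arXiv:1206.4839.
8. P. Mankiewicz, *On extension of isometries in normed linear spaces*, Bull. Acad. Polon. Sci. 20 (1972), 367–371.
9. M. Mori and N. Ozawa, *Mankiewicz's theorem and the Mazur–Ulam property for C\*-algebras*, Studia Math. 250 (2020), 265–281.
10. OpenAI, *A positive solution to Tingley's problem*, preprint, 23 September 2026, github.com/openai/math.
11. R. R. Phelps, *Convex Functions, Monotone Operators and Differentiability*, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.
12. D. Tingley, *Isometries of the unit sphere*, Geom. Dedicata 22 (1987), 371–378.
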